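# A short proof that neighbor-net is consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a Kalmanson dissimilarity, the neighbor-net algorithm outputs a Kalmanson ordering. We give a short, self-contained proof, valid for every weighting and every way of breaking ties. The main step is one double count, which uses the fact that the matrix of the selection criterion has constant row sums.

## 1. The theorem

Let $X$ be a finite set of at least three *taxa*. Let $\delta:X\times X\to\mathbb R$ be symmetric with zero diagonal. The triangle inequality is not assumed.

A *circular ordering* is a cycle through all of $X$. "In cyclic order" allows either direction around the cycle. Four taxa have three pairings, and the *sum* of the pairing $ab|cd$ is $\delta(a,b)+\delta(c,d)$. If $a,b,c,d$ are in cyclic order, then $ac|bd$ is their *crossing* pairing. A circular ordering is *Kalmanson* [8] if, for every four taxa, the crossing pairing has the largest sum, ties allowed.

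A *cluster* is a set $A\subseteq X$ with a probability distribution $\mu_A$. We identify a taxon with its one-point cluster. For disjoint clusters put
$$\delta(A,B)=\sum_{a\in A,\ b\in B}\mu_A(a)\mu_B(b)\,\delta(a,b).$$
For a family $\mathcal F$ of $N$ disjoint clusters, the neighbor-joining criterion is
$$Q_{\mathcal F}(A,B)=(N-2)\,\delta(A,B)-r(A)-r(B),\qquad r(A)=\sum_{W\in\mathcal F\setminus\{A\}}\delta(A,W).$$

**Neighbor-net**, as formulated by Levy and Pachter [3], maintains a partition $\mathcal C$ of $X$ into paths, called *blocks*. Initially the blocks are single taxa. Each block carries a probability distribution that is positive at its ends; this is a *weighting* in the sense of [3, Definition 10]. While there are at least two blocks, the algorithm performs three steps.

1. Choose distinct blocks $A,B$ minimizing $Q_{\mathcal C}(A,B)$.
2. Form $\mathcal F$ from $\mathcal C$ by replacing $A$ and $B$ with their ends, as one-point clusters. Choose an end $x$ of $A$ and an end $y$ of $B$ minimizing $Q_{\mathcal F}(x,y)$.
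3. Join $A$ and $B$ by the edge $xy$. Give the new block any distribution that is positive at its ends.

Finally it closes the remaining path into a cycle. (The formula for step 2 in the arXiv text of [3] has a misprint; see Section 5.)

**Theorem.** *If $\delta$ has a Kalmanson ordering, then every run of neighbor-net outputs a Kalmanson ordering.*

This is the main theorem of [3], Theorem 29 in the arXiv numbering. Its conclusion is written there as $W_\delta\subseteq W_{\pi'}$. Here $W_{\pi'}$ is the set of non-crossing pairings of the output $\pi'$, and $W_\delta$ is the set of pairings whose sum is strictly below that of the crossing pairing in the given Kalmanson ordering. Our statement gives this inclusion at once: a pairing in $W_\delta$ does not have the largest sum, so it cannot cross in the Kalmanson ordering $\pi'$.

## 2. Previous proofs and what is new

Neighbor-net is due to Bryant and Moulton [1]. I know of two earlier proofs of its consistency.

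- Bryant, Moulton and Spillner [2] devote an eleven-page paper to the proof for the original algorithm.
- Levy and Pachter [3] treat general weightings. They argue separately for pairs separated by one, two, or at least three blocks. The last case adapts an argument of Mihaescu, Levy and Pachter [5]: it proves a six-point inequality, sums it over four indices, and iterates to descend to the first two cases. Ties and step 2 are treated briefly at the end.

Bryant and Huson [4] later simplified the description of the algorithm. For tree metrics, Bryant [6] and Weller [7] give short proofs that the neighbor-joining criterion is correct.

The new ingredient here is Lemma 1 and its proof. It replaces the division by separation, the six-point inequality and the descent with one double count. It also says exactly which equalities hold when the chosen pair is not adjacent. Ties can then be handled by reversing an arc, with no genericity assumption and no decomposition of $\delta$ into splits. The same proof covers the original algorithm of [1, 2], as Section 5 shows.

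The other ingredients are familiar. The averaging observation (A) and the identities (3) and (4) correspond to Lemmas 30–32 of [3]. Summing over the smaller side of a pair is also used in [3]. Reversals underlie the known descriptions of all Kalmanson orderings of a matrix; see [9]. Everything needed is proved below.

## 3. Two lemmas

**Lemma 1 (double count).** *Let $\delta$ be a symmetric function on a set of $N$ points with a Kalmanson ordering, and let the pair $\{i,j\}$ minimize the criterion $Q$ on this set. If $u$ and $v$ lie on opposite sides of the chord $ij$, then the three pairings of $i,j,u,v$ have equal sums.*

*Proof.* For $x\ne y$ put $q(x,y)=Q(x,y)-Q(i,j)$. Then $q\ge0$ and $q(i,j)=0$. The sum
$$\sum_{y\ne x}Q(x,y)=(N-2)r(x)-(N-1)r(x)-\sum_{y\neq x}r(y)=-\sum_y r(y)$$
does not depend on $x$, so all rows of $q$ have the same sum $\rho$.

Let $L$ and $R$ be the sets of points strictly on the two sides of the chord, with $|L|\le|R|$. Put $g(w)=q(i,w)+q(j,w)$, and write $g(L)$ and $g(R)$ for its sums over $L$ and $R$. Adding rows $i$ and $j$ gives $g(L)+g(R)=2\rho$.

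Passing from $\delta$ to $q$ multiplies the three pairing sums of any four points by $N-2>0$ and shifts them by a common amount. So for $u\in L$ and $v\in R$ the Kalmanson condition reads
$$q(u,v)\ge q(i,u)+q(j,v),\qquad q(u,v)\ge q(j,u)+q(i,v).\tag{1}$$
Sum all these inequalities, and bound the left sides by the full rows indexed by $L$:
$$2|L|\rho\ \ge\ 2\sum_{u\in L,\,v\in R}q(u,v)\ \ge\ |R|\,g(L)+|L|\,g(R)\ \ge\ |L|\bigl(g(L)+g(R)\bigr)=2|L|\rho.\tag{2}$$
Hence every inequality in (1) is an equality. The three pairing sums therefore agree for $q$, and so also for $\delta$. ∎

For taxa or clusters, write
$$\Delta(a,b;c,d)=\delta(a,c)+\delta(b,d)-\delta(a,d)-\delta(b,c).$$
This is zero if $c=d$. An ordering is Kalmanson exactly when $\Delta(a,b;c,d)\ge0$ for all distinct $a,b,c,d$ in cyclic order.

**Lemma 2 (reversal).** *Cut a Kalmanson ordering into two arcs $I=(a,\dots,b)$ and $J=(c,\dots,d)$, with $a,b,c,d$ distinct and in cyclic order. If $\Delta(a,b;c,d)=0$, then reversing $I$ gives another Kalmanson ordering.*

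*Proof.* Take $x$ before $x'$ in $I$ and $y$ before $y'$ in $J$. By telescoping, $\Delta(x,x';y,y')$ is the sum of $\Delta(s,s';t,t')$ over the edges $ss'$ of $I$ from $x$ to $x'$ and the edges $tt'$ of $J$ from $y$ to $y'$. These terms are nonnegative, and all of them occur in the corresponding expansion of $\Delta(a,b;c,d)=0$. So $\Delta(x,x';y,y')=0$.

Reversing $I$ changes the crossing pairing of four taxa only when exactly two of them lie in $I$. It then replaces $xy|x'y'$ by $xy'|x'y$, and we have just shown that these have the same sum. ∎

## 4. Proof of the theorem

We maintain the following invariant:

> Some Kalmanson ordering $\pi$ contains every block as a subpath.

It holds initially. When one block remains, it says that the output is $\pi$. So it suffices to consider one round, and to modify $\pi$, keeping the invariant, until the selected taxa $x,y$ are adjacent.

We pass between clusters and taxa by averaging.

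**(A)** *Let $A,B,C,D$ be disjoint clusters in cyclic order along $\pi$, each a block or a single taxon. Then $\Delta(A,B;C,D)\ge0$. If equality holds, then $\Delta(a,b;c,d)=0$ for all ends $a,b,c,d$ of $A,B,C,D$ respectively.*

Indeed, $\Delta(A,B;C,D)$ is a weighted average of nonnegative numbers $\Delta(a,b;c,d)$, and every choice of ends has positive weight.

### Making the selected blocks adjacent

Suppose that the blocks $A,B$ chosen in step 1 are not consecutive in $\pi$. Orient $\pi$, and let $U$ and $V$ be the blocks immediately after $A$ and $B$ respectively. The cyclic order of the blocks is
$$A,\ U,\ \dots,\ B,\ V,\ \dots$$
By (A), this ordering of the blocks is Kalmanson. Lemma 1 gives $\Delta(U,B;V,A)=0$. By (A) again, Lemma 2 applies to the arcs $I=U\cup\dots\cup B$ and $J=V\cup\dots\cup A$. Reverse $I$. Every block remains a subpath, and $A,B$ are now consecutive.

### Making the selected ends adjacent

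Write $A=(a,\dots,b)$ and $B=(c,\dots,d)$ along $\pi$, with $c$ immediately after $b$. We allow $a=b$ or $c=d$. Let $z$ be the taxon immediately before $a$. It is an end of some member $Z$ of $\mathcal F$.

Write $Q=Q_{\mathcal F}$. For distinct $s,t,p\in\mathcal F$, the definition of $Q$ gives
$$Q(s,p)-Q(t,p)=\sum_{W\in\mathcal F\setminus\{s,t\}}\Delta(s,t;p,W).\tag{3}$$
Suppose that the selected ends $x,y$ are not adjacent in $\pi$.

*Case 1: $y=c$ or $x=b$.* By mirror symmetry assume $y=c$. Then $x=a\ne b$ and $z\neq c$. By the choice of $x,y$ and by (3),
$$0\ \ge\ Q(a,c)-Q(b,c)=\sum_{W\in\mathcal F\setminus\{a,b\}}\Delta(a,b;c,W).$$
The term $W=c$ is zero, and the others are nonnegative by (A). Thus $\Delta(a,b;c,Z)=0$, and (A) gives $\Delta(a,b;c,z)=0$. By Lemma 2 we may reverse $A$, which makes $x,y$ adjacent.

*Case 2: $x=a\ne b$ and $y=d\ne c$.* Since $x,y$ are not adjacent, $Z$ is a block other than $A$ and $B$. Apply (3) to $Q(a,c)-Q(b,c)$ and to $Q(d,a)-Q(c,a)$, and add. The terms $\Delta(a,b;c,c)$ and $\Delta(d,c;a,a)$ vanish, and the terms $\Delta(a,b;c,d)$ and $\Delta(d,c;a,b)$ cancel. This leaves
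$$0\ \ge\ Q(a,d)-Q(b,c)=\sum_{W\in\mathcal C\setminus\{A,B\}}\bigl[\Delta(a,b;c,W)+\Delta(d,c;a,W)\bigr].\tag{4}$$
Every $\Delta$ on the right is nonnegative by (A), so again $\Delta(a,b;c,Z)=0$ and we may reverse $A$. Now $x$ is the end of $A$ next to $B$. Since $Q$ does not depend on $\pi$, Case 1 applies to the new ordering.

In both cases we obtain a Kalmanson ordering that contains all the old blocks and the edge $xy$. The invariant is preserved, and the theorem follows. ∎

## 5. Two remarks on the formulation

Neither remark is needed for the proof above.

### The original algorithm

In [1, 2] each block is represented by one *node* for each of its ends, and a distance $D$ between nodes is maintained. Steps 1 and 2 use these nodes in place of the ends, and distances to a block are means over its nodes. After a join, as long as the new block has more than two nodes, three consecutive nodes $x,y,z$ are replaced by two nodes $u,v$ with
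$$\begin{aligned}
D(u,w)&=(\alpha+\beta)D(x,w)+\gamma D(y,w),\\
D(v,w)&=\alpha D(y,w)+(\beta+\gamma)D(z,w),\\
D(u,v)&=\alpha D(x,y)+\beta D(x,z)+\gamma D(y,z).
\end{aligned}$$
Here $w$ is any other node, and $\alpha,\beta,\gamma$ are positive with sum $1$.

These formulas say that $(u,v)$ is $(x,y)$, $(x,z)$ or $(y,z)$ with probabilities $\alpha,\beta,\gamma$, chosen independently of all earlier choices. By induction, the nodes of a block are random taxa of that block, distinct and in path order, and $D$ is the expectation of $\delta$. Different blocks are independent. With positive probability, all nodes sit simultaneously at the ends they represent.

Step 1 is therefore our step 1, with $\mu_A$ the mean of the distributions of the nodes of $A$. For step 2, identities (3) and (4) hold with nodes in place of ends, since they are purely algebraic. Observation (A) also holds for nodes: each $\Delta$ is the expectation of a nonnegative quantity that takes its value at the true ends with positive probability. So Section 4 proves the theorem for this algorithm too.

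### A misprint

In the arXiv text of [3], the last two sums in the step 2 criterion $\hat Q$ run over all taxa of $A\cup B$, although its leading coefficient counts only the ends. We have let these sums run over the ends, in agreement with [1].

The correction is necessary. Take the graph distance on the cycle $(1,2,3,4,5)$ and add $3$ to the distance from taxon $1$ to each other taxon. This cycle is a Kalmanson ordering. With uniform weights, a run may add the edges $12$ and $23$ and then select the blocks $(1,2,3)$ and $(4)$. The printed formula gives $\hat Q(1,4)=-17$ and $\hat Q(3,4)=-16$, so the output would be $(3,2,1,4,5)$. In that ordering $15|34$ crosses and has sum $5$, whereas $14|35$ has sum $7$.
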